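\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathbf{e}}

\title{A Short Proof of the Sparsity Theorem for Graphs\\
that Allow Two Distinct Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barrett et al.\ proved that a connected graph on $n\geq 3$ vertices described by
a symmetric matrix with two distinct eigenvalues has at least $2n-4$ edges, and
at least $2n-3$ when $n$ is odd. They also found all graphs attaining these
bounds. A short, self-contained proof of the full theorem is given. Vertices of
degree two are removed by a plane rotation, and graphs without such vertices are
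handled by counting edges outward from a fort.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. We write $\mathcal{S}(G)$ for the set of real
symmetric matrices $A$, indexed by $V(G)$, such that for distinct $u$ and $w$ the
entry $A_{uw}$ is nonzero exactly when $uw\in E(G)$. The least number of distinct
eigenvalues of a member of $\mathcal{S}(G)$ is denoted by $q(G)$. If $G$ has an
edge, then $q(G)=2$ exactly when some $A\in\mathcal{S}(G)$ is orthogonal, that is,
satisfies $A^2=I$. Indeed, no member of $\mathcal{S}(G)$ is scalar, and shifting
and scaling moves any two eigenvalues to $\pm1$; see \cite{Ahmadi}.

Barrett, Fallat, Furst, Kenter, Nasserasr, Rooney, Tait, and van der Holst
\cite{Sparsity} determined the sparsest connected graphs with $q(G)=2$. Their
result, stated below as Theorem \ref{Main}, is used in the study of regular graphs
in \cite{Regular}. The proof in \cite{Sparsity} is the only one we know of. It
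partitions the vertices by distance from a vertex of minimum degree, and shows
that this partition accounts for all but at most two edges of an extremal graph.
The possible positions of the remaining edges are then examined in ten cases,
supported by lemmas on distance sequences and on induced candles. (References to
\cite{Sparsity} are to the arXiv version of June 2022.)

We keep the distance count of \cite{Sparsity}, and replace the case analysis by two
observations. First, a vertex of degree $2$ can be deleted together with one of
its neighbors without losing the property $q(G)=2$. This gives an induction, and
run backwards it constructs the extremal graphs. Second, the distance count can be
started from any fort, and every set containing more than half of the vertices has
a component that contains a fort. This disposes of odd order when the minimum
degree is at least $3$. Beyond elementary linear algebra, everything we use is
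proved here.

Throughout, $G$ has $n$ vertices, $m$ edges, and minimum degree $\delta(G)$. The
open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. For $X\subseteq V(G)$,
the induced subgraph $G[X]$ has $m(X)$ edges, and $M[X]$ is the corresponding
principal submatrix of a matrix $M$. The standard basis vectors are $\e_u$, for
$u\in V(G)$. Our first lemma is well known; it is a case of Theorem 3.2 in
\cite{Ahmadi}.

\begin{lemma}\label{Common}
Let $G$ be connected with $q(G)=2$. Then no two distinct nonadjacent vertices have
exactly one common neighbor. In particular, $\delta(G)\geq2$ if $n\geq3$.
\end{lemma}
\begin{proof}
Let $A\in\mathcal{S}(G)$ be orthogonal. If $u$ and $w$ are distinct and
nonadjacent, then $0=(A^2)_{uw}=\sum_t A_{ut}A_{tw}$, and this sum has one nonzero
term for each common neighbor. If $n\geq3$, a vertex of degree $1$ and a vertex at
distance $2$ from it would have exactly one common neighbor.
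\end{proof}

A \emph{fort} is a nonempty set $F\subseteq V(G)$ such that no vertex outside $F$
has exactly one neighbor in $F$. The notion is due to Fast and Hicks
\cite{FastHicks}. Lemma \ref{Common} says that every closed neighborhood is a fort.
Further forts come from null vectors, a standard connection (see, for example,
\cite{Forts}). We use it to extend the fact that an independent set has at most
$n/2$ vertices \cite[Lemma 2.3]{Adm}.

\begin{lemma}\label{Half}
Let $G$ be connected with $q(G)=2$, and let $X\subseteq V(G)$ with $|X|>n/2$. Then
some component of $G[X]$ contains a fort of $G$.
\end{lemma}
\begin{proof}
Let $A\in\mathcal{S}(G)$ be orthogonal. The matrices $I+A$ and $I-A$ are positive
semidefinite members of $\mathcal{S}(G)$ whose ranks sum to $n$. One of them, say
$M$, has rank at most $n/2$, so $M[X]$ is singular. Since $M[X]$ is block diagonal,
$M[K]$ is singular for some component $K$ of $G[X]$. Extend a nonzero null vector
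of $M[K]$ by zeros to a vector $\mathbf{z}$. Then $\mathbf{z}^TM\mathbf{z}=0$, and
semidefiniteness gives $M\mathbf{z}=0$. The support of $\mathbf{z}$ is a fort,
because a vertex $u$ outside it with exactly one neighbor $w$ inside it would give
$(M\mathbf{z})_u=M_{uw}z_w\neq0$.
\end{proof}

\section{Candles and Vertices of Degree Two}\label{CandleSection}

We first recall the two families introduced in \cite{Sparsity}; see Figure
\ref{Candles}. Each graph is built on disjoint sets $V_0,V_1,\ldots,V_k$ by joining
every vertex of $V_{i-1}$ to every vertex of $V_i$, for $1\leq i\leq k$.
\begin{itemize}
\item In the \emph{double-ended candle} $G_k$, $k\geq2$, the sets have sizes
$1,2,\ldots,2,1$. Here $n=2k$ and $m=2n-4$.
\item In the \emph{single-ended candle} $G_k'$, $k\geq1$, the sets have sizes
$1,2,\ldots,2$, and the two vertices of $V_k$ are also joined. Here $n=2k+1$ and
$m=2n-3$.
\end{itemize}
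Thus $G_2=C_4$ and $G_1'=K_3$.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=0.6,
  vx/.style={circle,draw,fill=black,inner sep=0pt,minimum size=5pt}]
\foreach \x in {0,11}{
  \begin{scope}[shift={(\x,0)}]
  \draw (0,0)--(2,1)--(6,1) (0,0)--(2,-1)--(6,-1);
  \draw (2,1)--(4,-1)--(6,1) (2,-1)--(4,1)--(6,-1);
  \node[vx,label=left:$v$] at (0,0) {};
  \node[vx,label=above:$a$] at (2,1) {};
  \node[vx,label=below:$b$] at (2,-1) {};
  \node[vx] at (4,1) {}; \node[vx] at (4,-1) {};
  \node[vx] at (6,1) {}; \node[vx] at (6,-1) {};
  \end{scope}}
\draw (6,1)--(8,0)--(6,-1);
\node[vx] at (8,0) {};
\draw (17,1)--(17,-1);
\end{tikzpicture}
\caption{The candles $G_4$ and $G_3'$. Deleting $v$ and $b$ leaves $G_3$ and
$G_2'$.}\label{Candles}
\end{figure}

To \emph{extend} a graph $H$ at a vertex $a$, add a vertex $b$ joined to the
neighbors of $a$, and then a vertex $v$ joined to $a$ and $b$. Extending $K_2$
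gives $G_2$. Extending $G_k$ or $G_k'$ at \emph{any} vertex of degree $2$ gives
$G_{k+1}$ or $G_{k+1}'$, respectively, since an automorphism carries that vertex
into $V_0$.

The next lemma shows that extension preserves $q=2$ and can be undone. Its ``if''
direction is an instance of a construction of \v{S}migoc, which is used for
duplicating vertices in \cite[Section 2]{LOS}.

\begin{lemma}\label{Rotation}
Let $G$ be connected with $n\geq4$, let $N(v)=\{a,b\}$, and put $H=G-\{v,b\}$. Then
$q(G)=2$ if and only if $a$ and $b$ have the same neighbors outside $N[v]$ and
$q(H)=2$. When this holds, $H$ is connected.
\end{lemma}
\begin{proof}
The condition on neighbors is necessary because $N[v]$ is a fort, so we assume it.
Then $H$ arises from $G$ by contracting $N[v]$ to the vertex $a$, and is connected.

Given nonzero $\alpha,\beta$ with $\alpha^2+\beta^2=1$, put
\[
\mathbf{x}=\alpha\e_a+\beta\e_b,\qquad
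\mathbf{y}=\beta\e_a-\alpha\e_b,\qquad
P=\operatorname{span}\{\e_v,\mathbf{x}\}.
\]
The vectors $\mathbf{y}$ and $\e_u$, $u\notin N[v]$, form an orthonormal basis of
$P^\perp$. We index it by $V(H)$, with $\mathbf{y}$ corresponding to $a$. Suppose
a symmetric matrix $A$ acts on $P$ by a $2\times2$ matrix $C$ in the basis
$\e_v,\mathbf{x}$, and on $P^\perp$ by a matrix $B$. Then $A$ is orthogonal if and
only if $B$ and $C$ are. Since $\e_a=\alpha\mathbf{x}+\beta\mathbf{y}$ and
$\e_b=\beta\mathbf{x}-\alpha\mathbf{y}$, for $u,w\notin N[v]$ we have
\begin{equation}\label{Entries}
\begin{gathered}
A_{va}=\alpha C_{12},\qquad A_{vb}=\beta C_{12},\qquad
A_{ab}=\alpha\beta(C_{22}-B_{aa}),\\
A_{vu}=0,\qquad A_{au}=\beta B_{au},\qquad A_{bu}=-\alpha B_{au},\qquad
A_{uw}=B_{uw}.
\end{gathered}
\end{equation}

If $A\in\mathcal{S}(G)$ is orthogonal, take $(\alpha,\beta)$ proportional to
$(A_{va},A_{vb})$. Then $P=\operatorname{span}\{\e_v,A\e_v\}$, which is
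$A$-invariant because $A^2=I$. By symmetry of $A$, so is $P^\perp$. The resulting
$B$ is orthogonal, and $B\in\mathcal{S}(H)$ by \eqref{Entries}.

Conversely, let $B\in\mathcal{S}(H)$ be orthogonal. As $a$ has a neighbor in $H$,
we have $|B_{aa}|<1$. Choose $c\in(-1,1)$ with $c=B_{aa}$ if $ab\notin E(G)$, and
$c\neq B_{aa}$ otherwise. Take $\alpha=\beta=1/\sqrt2$ and
\[
C=\begin{bmatrix}-c&\sqrt{1-c^2}\\ \sqrt{1-c^2}&c\end{bmatrix}.
\]
The resulting $A$ is orthogonal, and $A\in\mathcal{S}(G)$ by \eqref{Entries}.
\end{proof}

We write $Q_3$ for the cube graph, which has $8$ vertices and $12$ edges. The
following values were found in \cite{Sparsity} and \cite{Ahmadi}.

\begin{corollary}\label{Existence}
If $G$ is a candle or $G=Q_3$, then $q(G)=2$.
\end{corollary}
\begin{proof}
The adjacency matrices of $K_2$ and $K_3$ have two distinct eigenvalues. Every
candle is obtained from one of these graphs by repeated extension, so Lemma
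\ref{Rotation} applies. The cube is $K_{4,4}$ minus a perfect matching, so
\[
\frac1{\sqrt3}\begin{bmatrix}O&W\\W^T&O\end{bmatrix},\qquad\text{where}\quad
W=\left[\begin{array}{rrrr}0&1&1&1\\1&0&1&-1\\1&-1&0&1\\1&1&-1&0\end{array}\right],
\]
lies in $\mathcal{S}(Q_3)$. It is orthogonal because $WW^T=3I$.
\end{proof}

\section{The Sparsity Theorem}\label{MainSection}

Put $\mu(n)=2n-4$ for even $n$, and $\mu(n)=2n-3$ for odd $n$. We now prove
Theorem 3.1 of \cite{Sparsity}.

\begin{theorem}\label{Main}
Every connected graph $G$ on $n\geq3$ vertices with $q(G)=2$ has at least $\mu(n)$
edges. For even $n$, the graphs attaining the bound are precisely the double-ended
candles and $Q_3$. For odd $n$, they are precisely the single-ended candles.
\end{theorem}

By Corollary \ref{Existence}, the listed graphs do attain the bound. Lemma
\ref{DegreeThree} treats graphs with $\delta(G)\geq3$, and the theorem then follows
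from Lemma \ref{Rotation} by induction.

For a nonempty set $F\subseteq V(G)$, the \emph{level} $N_i(F)$ consists of the
vertices at distance $i$ from $F$. The \emph{last level} is the nonempty level of
largest index. The neighbors of $u\in N_i(F)$ in $N_{i-1}(F)$ are its
\emph{predecessors}, and those in $N_{i+1}(F)$ are its \emph{successors}. An edge
is \emph{flat} if its ends lie in the same level. The next lemma is the count from
\cite{Sparsity}, with an arbitrary fort in place of a closed neighborhood.

\begin{lemma}\label{Count}
Let $G$ be connected with $q(G)=2$ and $\delta(G)\geq3$, and let $F\neq V(G)$ be a
fort. Then every vertex outside $F$ has at least two predecessors, and
\[
m\geq m(F)+2(n-|F|)+1.
\]
\end{lemma}
\begin{proof}
Vertices of $N_1(F)$ have at least two predecessors because $F$ is a fort. If
$u\in N_i(F)$ with $i\geq2$, then $u$ has a common neighbor with some
$w\in N_{i-2}(F)$. By Lemma \ref{Common} they have at least two, and all of them
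are predecessors of $u$. Count the edges inside $F$, and two edges to predecessors
from each vertex outside $F$. No edge is counted twice. A vertex in the last level
has degree at least $3$, and only two of its edges have been counted.
\end{proof}

\begin{lemma}\label{DegreeThree}
Let $G$ be connected with $q(G)=2$, $\delta(G)\geq3$, and $m\leq2n-3$. Then $n$ is
even, and either $m=2n-3$ or $G=Q_3$.
\end{lemma}
\begin{proof}
From $3n/2\leq m\leq2n-3$ we get $n\geq6$. Lemma \ref{Count} gives two facts, since
a failure of either would force $m\geq2n-2$.
\begin{itemize}
\item[(A)] No fort consists of two adjacent vertices.
\item[(B)] If $\deg(x)=3$, then $m(N[x])\leq4$.
\end{itemize}
As $m<2n$, some vertex $v$ has degree $3$. Take the levels $N_i=N_i(\{v\})$. By
Lemma \ref{Count} with $F=N[v]$, each $u\notin N[v]$ has $p(u)\geq2$ predecessors.
Let $s=\sum_{u\notin N[v]}(p(u)-2)$, and let $f$ be the number of flat edges. Then
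\begin{equation}\label{Excess}
m=3+2(n-4)+s+f=2n-5+s+f,\qquad\text{so}\qquad s+f\leq2.
\end{equation}

\medskip
\noindent\emph{Step 1: If $s=0$, then there are two disjoint flat edges.}

Suppose not. Since $f\leq2$, some vertex $y$ lies on every flat edge. A vertex in
the last level has only two predecessors, so it lies on a flat edge. Hence the last
level contains a flat edge $xy$, and $N(x)$ consists of $y$ and the two
predecessors of $x$. Let $w$ be a predecessor of $y$. If $w$ were not adjacent to
$x$, then Lemma \ref{Common} would give them a common neighbor $t\neq y$. This $t$
would be a predecessor of $x$, making $wt$ a flat edge that misses $y$. So both
predecessors of $y$ are adjacent to $x$. Thus $m(N[x])\geq5$, contrary to (B).

By Step 1 and \eqref{Excess}, the flat edges are pairwise disjoint whatever the
value of $s$. Moreover, either $m=2n-3$ or $(s,f)=(1,0)$.

\medskip
\noindent\emph{Step 2: $n$ is even.}

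If $n$ is odd, then the union of the even levels or the union of the odd levels is
a set $X$ with $|X|>n/2$. All edges of $G[X]$ are flat, so its components are
single vertices and single edges. By Lemma \ref{Half}, one of them contains a fort.
But a single vertex is not a fort, as it has a neighbor, and an edge is not a fort
by (A).

\medskip
\noindent\emph{Step 3: If $m\neq2n-3$, then $G=Q_3$.}

Now $(s,f)=(1,0)$ for every choice of the vertex $v$ of degree $3$. So there are no
flat edges, one vertex $u$ has three predecessors, and all others have at most two.
Since $\delta(G)\geq3$, the last level is $\{u\}$. It follows that $u$ and its
neighbors all have degree $3$. Starting again from $u$ and renaming, we may assume
that the neighbors of $v$ have degree $3$.

Then six edges join $N_1$ to $N_2$. As six is even, $u\notin N_2$ and $|N_2|=3$. So
$G[N_1\cup N_2]$ is $2$-regular and bipartite on six vertices, and is a $6$-cycle.
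Also $N_3\neq\emptyset$, because $u$ lies beyond $N_2$. Suppose $w\in N_3$ has only
two predecessors $x$ and $y$. On the $6$-cycle, $x$ has a neighbor $t$ that is not
adjacent to $y$. Then $x$ is the only common neighbor of $t$ and $w$, contrary to
Lemma \ref{Common}. Hence $N_3=\{u\}$ is the last level. Thus $G$ is a $6$-cycle
with $v$ joined to one color class and $u$ to the other, which is $Q_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We show by induction on $n$ that if $m\leq\mu(n)$, then $G$ is a candle or $Q_3$.
This suffices, since these graphs have exactly $\mu(n)$ edges and the parity of $n$
determines the type of a candle.

By Lemma \ref{Common}, $\delta(G)\geq2$. If $n=3$, then $G=K_3=G_1'$. If $n=4$, then
$m\leq4$ forces $G=C_4=G_2$. Let $n\geq5$. If $\delta(G)\geq3$, then Lemma
\ref{DegreeThree} shows that $n$ is even, so $m\leq2n-4$ and $G=Q_3$.

Otherwise some vertex $v$ has $N(v)=\{a,b\}$. By Lemma \ref{Rotation}, $a$ and $b$
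have the same neighbors outside $N[v]$, and $H=G-\{v,b\}$ is connected with
$q(H)=2$. Let $\eta=1$ if $ab\in E(G)$, and $\eta=0$ otherwise. We have
$|E(H)|\geq\mu(n-2)$ by induction, and $\deg_H(a)\geq2$ by Lemma \ref{Common}.
Therefore
\[
\mu(n)\geq m=|E(H)|+2+\deg_H(a)+\eta\geq\mu(n-2)+4=\mu(n).
\]
So $|E(H)|=\mu(n-2)$, $\deg_H(a)=2$, and $\eta=0$. As $Q_3$ has no vertex of degree
$2$, the induction hypothesis shows that $H$ is a candle. The graph $G$ is its
extension at a vertex of degree $2$, and so is a candle too.
\end{proof}

\section{Relation to Combinatorial Orthogonality}

The conclusion of Lemma \ref{Common} says that each path of length $2$ lies on a
triangle or a $4$-cycle. As explained in \cite[Section 4]{Sparsity}, this is the
graph form of combinatorial orthogonality, studied for matrices by Beasley,
Brualdi, and Shader \cite{BBS}. Reid and Thomassen \cite{RT} had already derived the
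bound $m\geq2n-4$ for connected graphs from this condition alone. They also
described the extremal graphs in which every such path lies on a $4$-cycle. These
are $Q_3$ and the graphs that reduce to $C_4$ by repeatedly deleting certain
vertices of degree $2$, a process called condensation by Gibson and Zhang
\cite{GZ}.

Lemma \ref{Rotation} may be viewed as a matrix counterpart of condensation, in
which two vertices are deleted at once. This preserves both orthogonality and the
parity of $n$. For example, $K_{2,3}$ satisfies the combinatorial condition and has
$2n-4$ edges, but Lemma \ref{Rotation} reduces it to a path on three vertices and
so excludes it.

In the proof of Lemma \ref{DegreeThree}, Steps 1 and 3 use only the combinatorial
condition. The $6$-cycle argument in Step 3 follows \cite{Sparsity}. So does the use
of even and odd levels in Step 2, although there it is applied only when there are
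no flat edges. Lemma \ref{Half} is what allows flat edges to be present.

\section{Conclusion and Further Questions}

Lemma \ref{Rotation} places no condition on the pair $ab$. It therefore also
answers the question at the end of \cite{Sparsity}.

\begin{corollary}
Let $G$ be obtained from a candle by adding any set of edges, each lying inside one
of the sets $V_i$. Then $q(G)=2$.
\end{corollary}
\begin{proof}
If $G\neq K_3$, apply Lemma \ref{Rotation} with $V_0=\{v\}$ and $V_1=\{a,b\}$. The
graph $G-\{v,b\}$ is $K_2$ or a smaller graph of the same kind, so the result
follows by induction.
\end{proof}

A natural next problem is to list the connected graphs of even order with $q(G)=2$
and $m=2n-3$. Lemma \ref{Rotation} reduces this to the case $\delta(G)\geq3$, where
$K_{3,3}$ and the triangular prism are examples \cite{Regular}. The proof of Lemma
\ref{DegreeThree} shows that any such graph has $s+f=2$ and no two flat edges with a
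common end. We have not carried out this classification.

\end{document}
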